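\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\D}{\mathbf{D}}
\newcommand{\dR}{\mathbf{D}^{\mathtt{R}}}
\newcommand{\E}{\mathtt{E}}
\newcommand{\W}{\mathtt{W}}

\title{Tight Bounds for Untangling Segments in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A flip replaces two crossing segments by two non-crossing segments on the same four endpoints. Van Leeuwen and Schoone proved in 1981 that $n$ segments admit $O(n^3)$ successive flips, and Bonnet and Miltzow conjectured that the true maximum is quadratic. We show that the cubic bound is tight for TSP tours, trees, matchings, red-blue matchings, and multigraphs. More generally, the $O(tn^2)$ bound of da~Fonseca, Gerard, and Rivier, where $t\ge1$ is the total degree of the points exempted from convex position, is tight over the whole range of $t$. We also improve their $O(n^{8/3})$ bound on the number of distinct flips to a tight $\Theta(n^{5/2}\sqrt{\log n})$. Finally, we construct a red-blue matching that cannot be untangled with fewer than $\Omega(n^2)$ flips, where only a linear lower bound was known.
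\end{abstract}

\section{Introduction}

A shortest Traveling Salesman (TSP) tour through points in the plane does not cross itself, but a tour computed by a heuristic often does. The usual repair is a \emph{flip}: two crossing segments are deleted, and their four endpoints are reconnected in the other way that gives a tour. Flips shorten the tour, so repeating them eventually \emph{untangles} it. However, a flip may create more crossings than it removes. Let $\D(n)$ be the largest number of successive flips on $n$ segments. Van Leeuwen and Schoone~\cite{VLe81} proved that $\D(n)=O(n^3)$.

The operation and the cubic bound extend to spanning trees, perfect matchings, red-blue matchings, and multigraphs, and $\D(n)$ has the same order in all these versions~\cite{FGR25}. Bonnet and Miltzow~\cite{BoM16} gave a sequence of $\binom n2$ flips and conjectured that $\D(n)=\Theta(n^2)$, as is the case in convex position. Das et al.~\cite{DDFGR23} raised the lower bound to about $\frac32\binom n2$ and proved an upper bound of $\binom n2\frac{n+4}{6}$ for red-blue matchings with collinear red points.

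Da Fonseca, Gerard, and Rivier~\cite{FGR23,FGR25} refined the cubic bound in two ways. If the endpoints are $C\cup T$, with $C$ in convex position and $T$ of total degree $t\ge1$, then there are $O(tn^2)$ flips. If repetitions of a flip are not counted, then there are $O(n^{8/3})$ flips. In both cases the best lower bound was $\Omega(n^2)$.

One may also select the crossing to flip, which is called \emph{removal choice}~\cite{FGR25}. Let $\dR(n)$ be the worst-case number of flips under the best selection. In convex position, it is linear for tours~\cite{OdW07} and red-blue matchings~\cite{BMS19}, and $O(n\log n)$ in every version~\cite{FGR25}. In general position, it was only known to lie between $\Omega(n)$ and $O(n^3)$.

\subsection{New Results}

We close both gaps when no choice is available, and we narrow the gap with removal choice (Table~\ref{tab}).

\paragraph{Using no choice (Section~\ref{sec:no}):} Our main result is that the longest flip sequence has length $\Theta(tn^2)$ for all $1\le t\le 2n$, in all five versions. In particular $\D(n)=\Theta(n^3)$, which disproves the conjecture of Bonnet and Miltzow. The points of the construction lie on three parallel lines, up to a perturbation. We also prove that the maximum number of distinct flips in a sequence is $\Theta(n^{5/2}\sqrt{\log n})$.

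\paragraph{Using removal choice (Section~\ref{sec:removal}):} For red-blue matchings, matchings, and multigraphs, $\Omega(tn)$ flips may be unavoidable, so $\dR(n)=\Omega(n^2)$. Thus the convex bounds do not extend to general position here either. Our example has a single crossing at every step. Das et al.~\cite{DDFGR23} asked how many flips can result from adding one segment to a crossing-free matching, noting that an $o(n^2)$ bound would give $\dR(n)=o(n^3)$. The example rules out such a bound.

\begin{table}[htb]
\centering\small
\begin{tabular}{|l||l|l|l|}\hline
 & Previous lower & Previous upper & New\\\hline\hline
No choice & $\Omega(n^2)$ \cite{BoM16} & $O(n^3)$ \cite{VLe81} & $\Theta(n^3)$ (\ref{thm:main})\\\hline
No choice, near convex & $\Omega(n^2)$ \cite{BoM16} & $O(tn^2)$ \cite{FGR25} & $\Theta(tn^2)$ (\ref{thm:main})\\\hline
Distinct flips & $\Omega(n^2)$ \cite{BoM16} & $O(n^{8/3})$ \cite{FGR25} & $\Theta(n^{5/2}\sqrt{\log n})$ (\ref{thm:distinct})\\\hline
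Removal choice & $\Omega(n)$ \cite{BoM16} & $O(n^3)$ \cite{VLe81} & $\Omega(n^2)$ (\ref{thm:removal})\\\hline
\end{tabular}
\caption{Bounds on the number of flips, with theorem numbers in parentheses. The new bound in the last row is not claimed for tours or trees.}
\label{tab}
\end{table}

\subsection{Related Reconfiguration Problems}

If every length-decreasing exchange of two segments is allowed, as in the 2OPT heuristic, then sequences can be exponentially long~\cite{ERV14}. Manthey and van Rhijn~\cite{MvR23} studied the quality of the tours obtained by only removing crossings. For uncolored matchings, choosing which of the two possible pairs to insert reduces the number of flips to $O(n^2)$~\cite{BoM16}.

\subsection{Overview}

Section~\ref{sec:pre} fixes the notation and collects the tools. Section~\ref{sec:no} contains the construction on three lines and the two tight bounds. Section~\ref{sec:removal} treats removal choice, and Section~\ref{sec:end} lists what remains open.

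\section{Preliminaries}\label{sec:pre}

\subsection{General Definitions}

Two segments (or a ray and a segment) \emph{cross} if they have exactly one common point and it is interior to both. A segment \emph{crosses} a line if its endpoints are strictly on opposite sides. A line \emph{separates} two segments if they lie in opposite closed half-planes. \emph{General position} means that no three endpoints are collinear.

We use the framework of~\cite{FGR25}. The \emph{graph property} $\Gamma$ is one of $\mathtt{TSP}$ (a Hamiltonian cycle), $\mathtt{Tree}$, $\mathtt{Matching}$, $\mathtt{RedBlue}$ (a perfect matching in which every segment has one red and one blue endpoint), and $\mathtt{Multigraph}$. A \emph{flip} removes the two diagonals of a convex quadrilateral and inserts two of its opposite sides, preserving $\Gamma$. Two flips are \emph{distinct} if they differ in the removed or the inserted pair. An \emph{untangle sequence} is a flip sequence that ends without crossings. Every flip sequence extends to one.

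Consider the multisets of at most $n$ segments with property $\Gamma$ whose endpoints are in general position and can be partitioned as $C\cup T$, with $C$ in convex position and $T$ of total degree at most $t$. Let $\D_\Gamma(n,t)$ be the maximum length of an untangle sequence of such a multiset. Let $\dR_\Gamma(n,t)$ be the worst-case length when a minimizing player selects each crossing and an adversary selects the inserted pair, if there is a choice. For $t=2n$ there is no restriction on the points, and we write $\D_\Gamma(n)$ and $\dR_\Gamma(n)$.

\subsection{Known Bounds}

\begin{lemma}[\cite{VLe81}; see the proof of Theorem~3.2 in~\cite{FGR25}]\label{lem:line}
A flip never increases the number of segments crossing a line $\ell$. It decreases this number if $\ell$ separates the two inserted segments and contains at most one of their four endpoints.
\end{lemma}

\begin{theorem}[{\cite[Theorem~3.2]{FGR25}}]\label{thm:upper}
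For every $\Gamma$, we have $\D_\Gamma(n,t)=O((t+1)n^2)$.
\end{theorem}

\subsection{Reductions}

Our constructions use many collinear points. The next lemma removes this degeneracy.

\begin{lemma}\label{lem:perturb}
Let $P$ be a finite point set and let $C\subseteq P$ lie on two horizontal lines. There is an arbitrarily small perturbation that puts $P$ in general position and $C$ in convex position, such that crossing segments remain crossing and disjoint segments remain disjoint.
\end{lemma}
\begin{proof}
Move each point $(x,y)\in C$ to $(x,y+\varepsilon x^2)$ if it is on the lower line, and to $(x,y-\varepsilon x^2)$ otherwise. For small $\varepsilon>0$, these points are in strictly convex position. Then apply a much smaller generic perturbation. Crossing, disjointness, and strictly convex position are open conditions.
\end{proof}

A flip sequence for $\mathtt{RedBlue}$ is also one for $\mathtt{Matching}$ and $\mathtt{Multigraph}$. For tours we use the doubling argument of~\cite[Theorem~3.1]{FGR25}, which we repeat in order to keep track of the points.

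\begin{lemma}\label{lem:transfer}
A flip sequence on a red-blue matching of $m$ segments with collinear red points yields flip sequences on a tree and on a tour, each with at most $3m$ segments. Neither the number of flips nor the number of distinct flips decreases. The blue points are unchanged and have degree at most $2$, and all other points lie on the red line.
\end{lemma}
\begin{proof}
For a tree, add a path through the red points. The blue points are leaves, so every red-blue flip preserves the tree.

For a tour, replace each red point $r$ by two very close points $r^-,r^+$ on the red line. Fix an order of the red points and, following it, visit $r^-,b,r^+$ for each segment $rb$. Consider a flip of $rb$ and $sc$, where $r$ precedes $s$. The tour contains the path $r^-,b,r^+,\dots,s^-,c,s^+$. Flipping $r^-b$ with $cs^+$ turns it into $r^-,c,s^-,\dots,r^+,b,s^+$. Flipping $cs^-$ with $r^+b$ then gives $r^-,c,r^+,\dots,s^-,b,s^+$, which is the tour of the new matching. Both pairs cross because $rb$ and $sc$ do, and each of the two flips determines the original one.
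\end{proof}

\section{Untangling with No Choice}\label{sec:no}

We first build a block of segments that performs quadratically many flips when its red endpoints are shifted to the right, and undoes them with equally many flips when they are shifted to the left. A shift uses up only one extra segment, so the block can be run a linear number of times. We then derive the two tight bounds.

Two earlier examples are close in spirit. Bonnet and Miltzow~\cite{BoM16} simulate bubble sort on two lines. The last figure of~\cite{FGR25}, which extends another example from~\cite{BoM16}, repeats a single flip linearly many times. Here a whole sorting process is repeated.

\subsection{A Matching on Three Lines}\label{sec:three}

Fix integers $a,b\ge0$ and $h\ge1$, and let $m=a+b+2h$. The red points are $(s,0)$ for the $m$ integers $1-a-h\le s\le b+h$. We call $s$ a \emph{position}. The blue points are
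\[
u_i=\left(i-\tfrac12,\,2\right)\quad(1\le i\le a),\qquad v_j=\left(\tfrac j2,\,1\right)\quad(1\le j\le b),
\]
together with $h$ \emph{east} points of abscissa greater than $3m$ and $h$ \emph{west} points of abscissa less than $-3m$. The east and west points are all on the line $y=1$ or all on the line $y=2$. Both options will be used.

We write a matching as the word that lists the blue points by the position of their red partner. Any east point is written $\E$ and any west point $\W$. A flip exchanges two letters. Two segments cross if their left-to-right order on the line $y=1$ is strictly opposite to their order on $y=0$. On $y=1$, the segment of $u_i$ at position $s$ has abscissa $(s+i-\frac12)/2$, and the segment of $v_j$ has abscissa $j/2$. These values lie in $[-m,m]$, whereas east segments pass to the right of $m$ and west segments to the left of $-m$. Hence, the following exchanges are flips.

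\begin{itemize}
\item[(F1)] Exchange $u_i$ at a position $s>j-i+\frac12$ with a letter $v_j$ to its right.
\item[(F2)] Exchange $u_i$ at a position $s<j-i+\frac12$ with a letter $v_j$ to its left.
\item[(F3)] Exchange an $\E$ with a letter to its right that is not an $\E$, or a $\W$ with a letter to its left that is not a $\W$.
\end{itemize}

Let $U=u_a\cdots u_1$ and $V=v_1\cdots v_b$. The initial word is $\E^h\,UV\,\W^h$. We consider words
\[
\W^{\alpha}\,\E^{h-\beta}\;B\;\W^{h-\alpha}\,\E^{\beta}\qquad(0\le\alpha,\beta\le h),
\]
where the \emph{block} $B$ is an ordering of the letters of $UV$. The \emph{offset} is $o=\alpha-\beta$, so the block occupies the positions $o+1-a,\dots,o+b$.

\begin{lemma}\label{lem:shift}
If $\alpha<h$, then a flip sequence increases $\alpha$ by one and leaves $\beta$ and $B$ unchanged. The same holds with $\alpha$ and $\beta$ interchanged.
\end{lemma}
\begin{proof}
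By (F3), the first $\W$ after the block can move left, one letter at a time, through $B$ and $\E^{h-\beta}$. Symmetrically, the last $\E$ before the block can move right through $B$ and $\W^{h-\alpha}$.
\end{proof}

\begin{lemma}\label{lem:run}
If $o\ge1$, then a sequence of $ab$ flips turns the block $UV$ into $VU$. If $o\le-1$, then a sequence of $ab$ flips turns $VU$ into $UV$.
\end{lemma}
\begin{proof}
Starting from $UV$, move $u_1$ to the right past $v_1,\dots,v_b$, then do the same with $u_2$, and so on (Figure~\ref{fig}). The letter $u_i$ starts at position $o+1-i$, so it is exchanged with $v_j$ on the positions $o+j-i$ and $o+j-i+1$. If $o\ge1$, then $o+j-i>j-i+\frac12$ and (F1) applies.

Starting from $VU$, perform the same exchanges in reverse order. Now $v_j$ is at position $o+j-i$ and $u_i$ is at position $o+j-i+1$. If $o\le-1$, then $o+j-i+1<j-i+\frac12$ and (F2) applies.
\end{proof}

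\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.2]
\foreach \y in {0,1,2} \draw[gray!40] (-0.4,\y)--(3.4,\y);
\draw (0,0)--(1.5,2) (1,0)--(0.5,2) (2,0)--(0.5,1) (3,0)--(1,1);
\foreach \s in {0,1,2,3} \fill[red] (\s,0) circle (1.6pt) node[below,black]{$\s$};
\foreach \p in {(0.5,2),(1.5,2),(0.5,1),(1,1)} \fill[blue] \p circle (1.6pt);
\node[above] at (0.5,2) {$u_1$}; \node[above] at (1.5,2) {$u_2$};
\node[above left] at (0.5,1) {$v_1$}; \node[above right] at (1,1) {$v_2$};
\node at (1.5,-0.7) {(a)};
\begin{scope}[xshift=7cm]
\foreach \y in {0,1,2} \draw[gray!40] (-2.4,\y)--(1.9,\y);
\draw (-2,0)--(0.5,1) (-1,0)--(1,1) (0,0)--(1.5,2) (1,0)--(0.5,2);
\foreach \s in {-2,-1,0,1} \fill[red] (\s,0) circle (1.6pt) node[below,black]{$\s$};
\foreach \p in {(0.5,2),(1.5,2),(0.5,1),(1,1)} \fill[blue] \p circle (1.6pt);
\node[above] at (0.5,2) {$u_1$}; \node[above] at (1.5,2) {$u_2$};
\node[above left] at (0.5,1) {$v_1$}; \node[above right] at (1,1) {$v_2$};
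\node at (-0.25,-0.7) {(b)};
\end{scope}
\end{tikzpicture}
\caption{Lemma~\ref{lem:run} for $a=b=2$. (a) The block $UV$ at offset $1$. (b) The block $VU$ at offset $-1$. In each case, four flips produce the other word.}
\label{fig}
\end{figure}

\subsection{Tight Bound for Near Convex Position}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
For every graph property $\Gamma$, every $n\ge12$, and every $0\le t\le2n$,
\[
\D_\Gamma(n,t)=\Theta\bigl((t+1)\,n^2\bigr).
\]
In particular, $\D_\Gamma(n)=\Theta(n^3)$. The lower bound is attained with $T$ inside the convex hull of $C$, and also with $T$ and $C$ on opposite sides of a line.
\end{theorem}
\begin{proof}
The upper bound is Theorem~\ref{thm:upper}. For the lower bound, use Lemma~\ref{lem:shift} to reach successively
\[
(\alpha,\beta)=(1,0),\ (1,2),\ (3,2),\ (3,4),\ \dots
\]
The $q$-th pair has maximum $q$, so $h$ pairs can be reached. Their offsets alternate between $1$ and $-1$. At each of them, Lemma~\ref{lem:run} gives $ab$ flips and leaves the block in the order required at the next one. Finally, increase $\alpha$ and $\beta$ to $h$. By then, every $\E$ has been exchanged with every $\W$. The sequence has at least
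\begin{equation}\label{eq:count}
hab+h^2
\end{equation}
flips.

Let $k=\lfloor n/12\rfloor$ and $\tau=\min\{\lfloor t/2\rfloor,k\}$. To place $T$ beyond a line, take $(a,b,h)=(\tau,k,k)$, put the east and west points on $y=1$, and let $T=\{u_1,\dots,u_a\}$. To place $T$ inside, take $(a,b,h)=(k,\tau,k)$, put them on $y=2$, and let $T=\{v_1,\dots,v_b\}$.

For trees and tours, apply Lemma~\ref{lem:transfer}. In every version there are at most $3m\le12k\le n$ segments, the total degree of $T$ is at most $2\tau\le t$, and the remaining points $C$ lie on two horizontal lines. Lemma~\ref{lem:perturb} gives general position and puts $C$ in convex position. By~\eqref{eq:count}, the sequence has at least $(\tau+1)k^2=\Omega((t+1)n^2)$ flips.
\end{proof}

Taking $a=b=2h$ in~\eqref{eq:count} gives more than $n^3/54$ flips on $n=6h$ segments with collinear red points. Hence, the bound $\binom n2\frac{n+4}6$ of~\cite{DDFGR23} is also tight up to a constant factor.

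\subsection{Tight Bound without Multiplicity}

\begin{theorem}\label{thm:distinct}
For every graph property $\Gamma$, the maximum number of distinct flips in an untangle sequence of at most $n$ segments is $\Theta(n^{5/2}\sqrt{\log n})$.
\end{theorem}

The proof rests on two lemmas. For the lower bound, we run the block of Section~\ref{sec:three} at many offsets and on many arithmetic progressions.

\begin{lemma}\label{lem:many}
For $a=b=h=k$, the matching of Section~\ref{sec:three} has a flip sequence with $\Omega(k^{5/2}\sqrt{\log k})$ distinct flips.
\end{lemma}
\begin{proof}
Fix a positive integer $g\le k/4$, let $p=\lfloor k/g\rfloor$, and let $i_0,j_0\in\{1,\dots,g\}$. The \emph{sub-block} $(i_0,j_0)$ consists of the letters $u_i$ and $v_j$ with
\[
i=i_0+(\lambda-1)g,\qquad j=j_0+(\mu-1)g,\qquad 1\le\lambda,\mu\le p.
\]
In the block $UV$ at offset $o$, the letter $u_i$ is at position $o+1-i$ and $v_j$ is at position $o+j$. Number the positions of the sub-block $\pi_{1-p}<\dots<\pi_p$. Then
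\[
o+(\nu-1)g<\pi_\nu\le o+\nu g,
\]
and $\pi_{\nu+1}-\pi_\nu=g$ whenever $\nu\ne0$.

Perform the exchanges of Lemma~\ref{lem:run} within the sub-block, leaving all other letters in place. The letters $u_i,v_j$ are exchanged on the positions $\pi_\nu,\pi_{\nu+1}$ with $\nu=\mu-\lambda$. Since
\[
(\nu-1)g<j-i+\tfrac12<(\nu+1)g,
\]
these exchanges satisfy (F1) if $o\ge2g$, and the reverse exchanges satisfy (F2) if $o\le-2g$.

A \emph{round} $(g,e,\delta)$, where $0\le e<g$ and $\delta\ge2g$, starts and ends with the block $UV$ at offset $0$. Shift to offset $\delta$ and run the $g$ disjoint sub-blocks with $j_0\equiv i_0+e\pmod g$. Shift to offset $-\delta$, run them backwards, and shift back to offset $0$. The round increases both $\alpha$ and $\beta$ by $2\delta$.

We count only the forward flips with $\lambda\ne\mu$. Each round has $gp(p-1)\ge k^2/(4g)$ of them, and they are all distinct, also across different rounds. Indeed, the distance between the two red points of such a flip is $g$. Its blue points then determine $i_0,j_0,\lambda,\mu$, and therefore $e$. Its left red point $\pi_{\mu-\lambda}$ then determines $\delta$.

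Let $k$ be large and $d=\lfloor\sqrt{k/(4\ln k)}\rfloor$. Perform all rounds with $1\le g\le\sqrt d/2$, $0\le e<g$, and $2g\le\delta\le d/g$. This is possible because $\alpha$ and $\beta$ reach at most
\[
\sum_{g\le\sqrt d/2} g\cdot\frac dg\cdot\frac{2d}g\le2d^2\ln k\le k.
\]
For each $g$, there are at least $d/g-2g\ge d/(2g)$ values of $\delta$. The number of distinct flips is therefore at least
\[
\sum_{g\le\sqrt d/2}g\cdot\frac d{2g}\cdot\frac{k^2}{4g}=\Omega(k^2d\log d)=\Omega(k^{5/2}\sqrt{\log k}).\qedhere
\]
\end{proof}

For the upper bound, we keep the balancing argument of~\cite{FGR25}, which treats large and small drops of the line potential separately. The new ingredient is a sharper count of the small drops in the dual arrangement, a direction suggested in~\cite{FGR23}. We use the random sampling method of Clarkson and Shor~\cite{ClS89}.

\begin{lemma}\label{lem:quad}
Consider $m$ lines, no two parallel and no three concurrent, and let $d\ge2$. There are $O(m^2d\log d)$ closed convex quadrilaterals that have their sides on these lines and contain at most $d$ vertices of the arrangement.
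\end{lemma}
\begin{proof}
A \emph{chord} of such a quadrilateral $Q$ is a line of the arrangement that meets its interior. A chord crosses two sides, and there are at most $d$ chords. Name the sides bottom, left, top, and right, in cyclic order, so that $Q$ has at least as many bottom--top chords as left--right chords. We fix an orientation of each line and require the bottom side to be oriented from left to right.

The \emph{scale} of $Q$ is the smallest $X\in\{\sqrt d,2\sqrt d,4\sqrt d,\dots\}$ that is at least the number of bottom--top chords. There are $O(\log d)$ scales. The \emph{frame} of $Q$ consists of its bottom, left, and right lines, together with the half-plane of the bottom line that contains $Q$. We fix a scale $X$ and show that its quadrilaterals have $O(m^2X)$ frames, each shared by $O(d/X)$ of them. The lemma follows.

\paragraph{Number of frames.}
Fix the bottom line $\ell$ and the half-plane. For each frame, pick one quadrilateral $Q$ of scale $X$. Sample every line other than $\ell$ independently with probability $\rho=1/(4X)$. The frame is \emph{selected} if its left and right lines are sampled, no bottom--top chord of $Q$ is sampled, and no two sampled chords meet in $Q$. This has probability at least
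\[
\rho^2(1-\rho X-\rho^2d)\ge\rho^2/2.
\]

In a selected frame, every sampled chord that crosses the bottom side leaves $Q$ through the left or the right side. These chords do not meet in $Q$, so those leaving on the left come first along $\ell$. Let $z$ be the last of them, or the left line if there is none. Let $z'$ be the next sampled line along $\ell$. The left line is either $z$ or the first sampled line that $z$ meets in the half-plane. The right line is related to $z'$ in the same way. Thus, each sampled line $z$ accounts for at most four selected frames. Taking expectations, there are at most $4\rho m/(\rho^2/2)=32mX$ frames for each of the $2m$ choices of $\ell$ and the half-plane.

\paragraph{Quadrilaterals sharing a frame.}
Suppose that $A$ quadrilaterals of scale $X$ share a frame. They have the same bottom side and lie in the convex region $H$ bounded by the three lines of the frame. Each is cut off from $H$ by its top side, which joins the left and right boundaries of $H$.

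\textbf{Case 1: $X=\sqrt d$.} Consider three of the top sides. If two are disjoint, then the lower one lies on a left--right chord of the other's quadrilateral, which has at most $\sqrt d$ such chords. Otherwise, follow the side that is lowest on the left boundary until it first crosses one of the other two. That crossing is a vertex in the remaining quadrilateral, and it determines the two lines through it. Counting triples gives $\binom A3\le A^2\sqrt d+Ad$. Hence $A=O(\sqrt d)=O(d/X)$.

\textbf{Case 2: $X>\sqrt d$.} Each quadrilateral now has more than $X/2$ bottom--top chords. The lines crossing the bottom side form three classes: those that leave $H$ on the left, those that leave it on the right, and those that never leave it. Some class provides more than $X/6$ bottom--top chords to each of $A'\ge A/3$ quadrilaterals.

Within this class, the sets of bottom--top chords of the different quadrilaterals are nested. Indeed, a line of one of the first two classes is such a chord exactly when it leaves $H$ beyond the top side, and a line of the third class always is. Hence, more than $X/6$ lines are bottom--top chords of all $A'$ quadrilaterals. Each of these lines meets the $A'$ top sides in distinct vertices, and the quadrilateral whose top is met $i$-th contains the first $i$ of them. Counting incidences between quadrilaterals and vertices gives $A'd\ge\frac X6\cdot\frac{(A')^2}2$. Hence $A\le36d/X$.
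\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:distinct}]
The lower bound follows from Lemma~\ref{lem:many} with $k=\lfloor n/12\rfloor$ and Lemmas~\ref{lem:transfer} and~\ref{lem:perturb}.

For the upper bound, rotate the plane so that the $m\le2n$ endpoints have distinct abscissae. Draw a vertical line between each two consecutive abscissae. By Lemma~\ref{lem:line} applied to these lines, as in~\cite{BoM16}, only $O(n^2)$ flips of a sequence insert two segments that a vertical line separates.

Consider any other flip. The lines that separate its inserted segments have bounded slopes, and the same inserted segment lies above all of them. Under the standard point--line duality, they form a bounded intersection $Q$ of four half-planes. The corners of $Q$ are dual to the lines supporting the two removed and the two inserted segments. So $Q$ is a convex quadrilateral in the arrangement dual to the endpoints, and this arrangement satisfies the hypotheses of Lemma~\ref{lem:quad}. Since $Q$ determines the four endpoints, it comes from at most two distinct flips.

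Let $\Lambda\le\binom m2n$ be the number of crossings between the segments and the lines through two endpoints, and let $d\ge4$. If $Q$ contains more than $d$ vertices, then by Lemma~\ref{lem:line} the flip decreases $\Lambda$ by at least $d-3$. As $\Lambda$ never increases, this happens $O(n^3/d)$ times. By Lemma~\ref{lem:quad}, there are $O(n^2d\log d)$ distinct flips whose quadrilateral contains at most $d$ vertices. Taking $d=\Theta(\sqrt{n/\log n})$ completes the proof.
\end{proof}

The two halves of the theorem also show that the logarithmic factor in Lemma~\ref{lem:quad} cannot be removed.

\section{Untangling with Removal Choice}\label{sec:removal}

To make removal choice useless, we build a matching that never has more than one crossing. The padding gadget of Das et al.~\cite{DDFGR23} is a chain of this kind with linear length. We reach quadratic length by passing through the same segments many times. First, we show that one segment may be treated as a ray whose direction we control. We then apply this to a ladder of segments.

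\subsection{Simulating a Rotating Ray}

A \emph{state} $(M,r)$ consists of a set $M$ of pairwise disjoint red-blue segments and a \emph{free} red point $r$ on none of them. Given a nonzero vector $w$, the \emph{probe} of the state is the ray from $r$ in direction $w$. Suppose that the probe crosses one segment $r'b\in M$ and misses all the others. A \emph{step} replaces $r'b$ by $rb$ and frees $r'$, provided that the result is a state.

A \emph{sweep} in direction $w$ is a sequence of zero or more steps such that
\begin{itemize}
\item the probe of the last state misses all of its segments, and
\item the last free point $r^*$ satisfies $\det(w,r^*)>\det(w,r)$ for every earlier free point $r$ of the sweep.
\end{itemize}

\begin{lemma}\label{lem:spiral}
Consider $q$ consecutive sweeps that start from a state $(M_0,r_0)$ and have $F$ steps in total. Suppose that their directions satisfy $\det(w_i,w_{i+1})>0$ for all $i<q$. Then we can add $q$ segments to $M_0$, one of them incident to $r_0$, to obtain a red-blue matching with an untangle sequence of length $F+q-1$. Throughout this sequence, the segments are pairwise disjoint except for the pair about to be flipped.
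\end{lemma}
\begin{proof}
We add blue points $z_1,\dots,z_q$ along a rapidly growing spiral, and a red point $z_i'$ near $z_i$ for each $i<q$. A state $(M,r)$ of sweep $i$ is represented by the matching
\[
M\ \cup\ \{rz_i\}\ \cup\ \{z_j'z_j : j<i\}\ \cup\ \{z_j'z_{j+1} : i\le j<q\}.
\]
We call $z_j'z_j$ a \emph{short link} and $z_j'z_{j+1}$ a \emph{long link}. Let $r_i^*$ be the last free point of sweep $i$. A step corresponds to flipping $rz_i$ with the segment crossed by the probe. Passing to sweep $i+1$ corresponds to flipping $r_i^*z_i$ with $z_i'z_{i+1}$. It remains to place the points so that these pairs cross and no other pair of any of these matchings intersects.

Choose the origin outside the lines that support the probes. For $i=1,2,\dots$ in turn, we choose $z_i=R_iw_i$ with $R_i$ large, and then $z_i'$. Let $K_i$ be a closed disk containing the points of all states and the points $z_j,z_j'$ with $j<i$. Let $\mathcal F_i$ consist of the segments $rz_i$ for the free points $r$ of sweep $i$, together with $z_{i-1}'z_i$ if $i>1$. For $i<q$, we ensure the following.
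\begin{itemize}
\item[(a)] The short link $z_i'z_i$ misses $K_i$ and all probes of all sweeps.
\item[(b)] The ray from $z_i'$ in direction $w_{i+1}$ crosses $r_i^*z_i$, and it misses $K_i$ and the other segments of $\mathcal F_i$.
\item[(c)] $\det(w_{i+1},z_i')<\det(w_{i+1},r_{i+1}^*)$.
\end{itemize}

Assume these for all indices below $i$. Crossing a given segment and missing a given compact set are open conditions on the direction of a ray. Hence, for large $R_i$, each segment $rz_i$ meets its state as the probe does, and by (a) it misses the earlier short links. Likewise, the long link $z_{i-1}'z_i$ inherits property (b) from the ray it approaches.

Now let $i<q$. For large $R_i$, the point $z_i$ lies on no probe, by the choice of the origin. Since $\det(w_i,w_{i+1})>0$, for large $R_i$ the line through $z_i$ in direction $w_{i+1}$ misses $K_i$, and (c) holds with $z_i$ in place of $z_i'$.

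Every segment $pz_i\in\mathcal F_i$ with $p\ne r_i^*$ satisfies $\det(w_i,p-r_i^*)<0$, by the definition of a sweep or by (c) for $i-1$. As $R_i$ grows,
\[
\det(z_i-r_i^*,\,p-r_i^*)=R_i\det(w_i,\,p-r_i^*)+O(1).
\]
So, for large $R_i$, all these points $p$ are strictly to the right of the line directed from $r_i^*$ to $z_i$, while $w_{i+1}$ points to its left. A ray in direction $w_{i+1}$ from an interior point of $r_i^*z_i$ therefore misses the other segments of $\mathcal F_i$. Take this point very close to $z_i$, and move it slightly in direction $-w_{i+1}$. The resulting point $z_i'$ satisfies (a), (b), and (c).

We check that all pairs are covered. The long link $z_i'z_{i+1}$ crosses $r_i^*z_i$ and misses the rest of $\mathcal F_i$. It also misses $K_i$, which contains the segments of the states, the earlier short links, and $\mathcal F_j$ for all $j<i$. The short link $z_i'z_i$ misses the segments of the states, the earlier short links, and the segments $rz_j$ with $j>i$. Finally, each $rz_i$ meets its state as prescribed.
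\end{proof}

\subsection{Lower Bound for Matchings}

\begin{theorem}\label{thm:removal}
Let $k\ge1$ and $N\ge2k$ be integers. There is a red-blue matching of $N+4k+1$ segments in general position, with all but $7k-1$ endpoints in convex position, that has a unique untangle sequence. This sequence has at least $kN/2$ flips.

Consequently, for $\Gamma\in\{\mathtt{RedBlue},\mathtt{Matching},\mathtt{Multigraph}\}$ and $7\le t\le 2n$, $n\ge7$,
\[
\dR_\Gamma(n,t)=\Omega(tn),\qquad\text{and in particular}\qquad\dR_\Gamma(n)=\Omega(n^2).
\]
\end{theorem}
\begin{proof}
We use the red points
\[
a_i=(i,0)\quad(0\le i\le N),\qquad e_j=\left(j-\tfrac12,\,0\right)\quad(0\le j\le k),
\]
and the blue points
\[
c_i=(i,-1)\quad(0\le i\le N),\qquad f_j=\left(N-j+\tfrac12,\,N-2j\right)\quad(0\le j<k).
\]
Initially, the segments are $a_ic_i$ and $e_{j+1}f_j$, and the free point is $e_0$. We perform rounds $j=0,\dots,k-1$ of three sweeps each. At the start of round $j$, the state is as follows.
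\begin{itemize}
\item The free point is $e_j$.
\item The \emph{lower} segments match $e_0,\dots,e_{j-1}$ and $a_0,\dots,a_{N-j}$ to $c_0,\dots,c_N$ in left-to-right order. In particular, $a_i$ is matched to $c_{i+j}$ for $j\le i\le N-j$.
\item The \emph{upper} segments are $a_{N-i}f_i$ for $i<j$ and $e_{i+1}f_i$ for $i\ge j$.
\end{itemize}
These segments are pairwise disjoint. The lower ones preserve the order, and they lie below the $x$-axis while the upper ones lie above it. The segments $e_{i+1}f_i$ all have slope $1$. The segment $a_{N-i}f_i$ lies in the strip $N-i\le x\le N-i+\frac12$, strictly to the right of every upper segment of larger index.

\textbf{Sweep 1, in direction $(j+\frac43,-1)$.} The successive free points are $e_j,a_j,a_{j+1},\dots,a_{N-j}$. To see this, let $a_i$ be the next point in this list. The current free point has abscissa $i-\frac12$ or $i-1$, so its probe meets $y=-1$ strictly between the abscissae $i+j$ and $i+j+1$. Thus, the probe crosses $a_ic_{i+j}$ and misses all other segments. The step frees $a_i$ and keeps the lower segments in order. The probe of $a_{N-j}$ passes to the right of all lower segments. The determinant in the definition of a sweep is the abscissa of the free point, which increases. The sweep has $N-2j+1$ steps.

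\textbf{Sweep 2, in direction $(0,1)$.} The probe of $a_{N-j}$ crosses $e_{j+1}f_j$. It misses the upper segments of larger index, which lie to its left, and those of smaller index, which lie to its right. The step inserts $a_{N-j}f_j$ and frees $e_{j+1}$, giving the state required for round $j+1$. All upper segments are now strictly to the right of $e_{j+1}$, so the sweep ends. Here the determinant is minus the abscissa, and again it increases.

\textbf{Sweep 3, in direction $(-k-2,1)$.} For the same reason, the probe of $e_{j+1}$ misses all segments. This sweep has no steps.

The determinants of consecutive directions are $j+\frac43$, $k+2$, and, when another round follows, $k+2-(j+\frac73)$. All are positive. The total number of steps is
\[
\sum_{j=0}^{k-1}(N-2j+2)=k(N-k+3)\ge kN/2.
\]
Lemma~\ref{lem:spiral} with $q=3k$ gives a matching of $(N+1)+k+3k$ segments. Its endpoints lie on the lines $y=0$ and $y=-1$, except for the $k$ points $f_j$ and the $6k-1$ added points. Apply Lemma~\ref{lem:perturb}. Every matching of the sequence except the last has exactly one crossing, so the untangle sequence is unique.

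For the bound on $\dR_\Gamma(n,t)$, take $k=\lfloor\min\{t,n\}/7\rfloor$ and $N=n-4k-1$. In the uncolored versions, the adversary always inserts the pair that respects the colors.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:end}

With no choice, the length of the longest untangle sequence is now known up to a constant factor for every graph property and every value of $t$, and so is the maximum number of distinct flips. The leading constant remains open. For collinear red points, it lies between $1/54$ and $1/12$.

With removal choice, we have not determined the order of growth. For matchings, $\dR(n)$ lies between $\Omega(n^2)$ and $O(n^3)$. Theorem~\ref{thm:main} does not help here, because its matching has collinear red points and can therefore be untangled with $\binom n2$ well-chosen flips~\cite{DDFGR23}. It does show that a subcubic upper bound must make real use of the choice. Theorem~\ref{thm:removal} does not cover tours or trees, since the extra segments of Lemma~\ref{lem:transfer} may offer other crossings to flip. Finally, our constructions depend on which pair is inserted, so they leave open whether the $O(n^2)$ bound with insertion choice~\cite{BoM16} is tight.

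\end{document}
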